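\documentclass[10pt]{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ci}{c}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cg}{\mathbf{c}}
\newcommand{\CG}{\mathbf{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\tFl}{\widetilde{\mathcal{F}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Growth and reciprocity for arithmetic lattices in unipotent algebraic groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
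Let $G$ be a unipotent algebraic $\Z$-group. Bou-Rabee and Studenmund proved that the local factors of the commensurability zeta function of $G$ are rational, with degrees bounded independently of the prime. We give one formula for almost all of these factors and show that inverting the prime turns the count of all lattices into the count of powerful ones. A local functional equation holds exactly when $G$ is abelian. We also prove that the number of lattices of commensurability index at most $x$ is $x^\alpha P(\log x)$ up to a power-saving error, and we read off $\alpha$ and the degree of the polynomial $P$ from varieties of Lie lattices. For free nilpotent groups of class two and rank at least eight, $\alpha$ is the dimension of the center and exceeds the degree of subgroup growth.
\end{abstract}
\vskip.1in
{\small{\bf keywords:} \emph{commensurability growth, unipotent algebraic groups, zeta functions of groups, functional equations}}

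\section{Introduction}

Throughout, $G$ is a unipotent algebraic $\Z$-group of dimension $d\ge 1$ and nilpotence class $c$, and $\Gamma=G(\Z)$. For subgroups $A,B$ of a common group, put
\[
\ci(A,B):=[A:A\cap B][B:A\cap B].
\]
The \emph{arithmetic lattices} of $G$ are the subgroups $\Delta\le G(\R)$ with $\ci(\Gamma,\Delta)<\infty$. K.~Bou-Rabee and D.~Studenmund \cite{BS} introduced the \emph{commensurability growth function}
\[
\cg_n:=|\{\Delta\le G(\R):\ci(\Gamma,\Delta)=n\}| .
\]
They proved that $\sum_k \cg_{p^k}t^k$ is rational for each prime $p$, with numerator and denominator of degree bounded independently of $p$. They left aside the question of how fast $\cg_n$ grows. This article has two aims: to describe how these rational functions vary with $p$, and to find the asymptotics of $\CG_x:=\sum_{n\le x}\cg_n$.

Our models are two theorems on the subgroup zeta functions of F.~Grunewald, D.~Segal, and G.~C.~Smith \cite{GSS}: the asymptotic formula of M.~du Sautoy and F.~Grunewald \cite{dSG}, and the local functional equation of C.~Voll \cite{Vo}. The first has an analogue for $\cg_n$. The analogue of the second fails for every nonabelian $G$, and a reciprocity law between two zeta functions takes its place.

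\subsection{The setting}

The global and local commensurability zeta functions are
\[
\zeta_G(s):=\sum_{n\ge1}\cg_n n^{-s},\qquad \zeta_{G,p}(s):=\sum_{k\ge0}\cg_{p^k}p^{-ks}.
\]
Let $\Gamma_p$ be the closure of $\Gamma$ in $G(\Q_p)$. By \cite[Proposition 1.2 and Lemma 3.5]{BS}, we have $\zeta_G=\prod_p\zeta_{G,p}$ and $\zeta_{G,p}(s)=\sum_H\ci(\Gamma_p,H)^{-s}$, where $H$ runs over the compact open subgroups of $G(\Q_p)$. For odd $p$, write $\zeta^{\rm pw}_{G,p}(s)$ for the same sum restricted to the \emph{powerful} $H$, those with $[H,H]\le H^p$.

Let $\g$ be the Lie algebra of $G$ over $\Q$, and fix a full $\Z$-lattice $L\subset\g$ closed under the bracket. For a discrete valuation ring $\cO$ with fraction field $K$, put $L_\cO=L\otimes\cO$. A full $\cO$-lattice $\Lambda\subset L\otimes K$ is a \emph{Lie lattice} if $[\Lambda,\Lambda]\subset\Lambda$. For any lattice, $\dist(\Lambda)$ is the sum of the lengths of $L_\cO/(L_\cO\cap\Lambda)$ and $\Lambda/(L_\cO\cap\Lambda)$.

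Take $\cO=F[[z]]$ with $F$ a field. A lattice at distance $k$ lies between $z^kL_\cO$ and $z^{-k}L_\cO$, so it is a point in a Grassmannian of $z^{-k}L_\cO/z^{2k}L_\cO$. Being a Lie lattice at distance $k$ is a locally closed condition defined over $\Z$. These lattices are therefore the $F$-points of a reduced scheme $X_k$ of finite type over $\Z$. Dimensions and components of $X_k$ always refer to $X_k\otimes\Q$, which depends only on $\g$. Define
\begin{align*}
\alpha(G)&:=\sup_{k\ge1}\frac{\dim X_k+1}{k},\\
\beta(G)&:=\sum_{k\ge1}|\{\text{$\Q$-irreducible components of $X_k$ of dimension $k\alpha(G)-1$}\}| .
\end{align*}

Finally, consider an expression $\sum_i|V_i(\F_p)|\,W_i(p,p^{-s})$, with $V_i$ smooth, projective and equidimensional and $W_i$ rational. As in \cite{Vo}, the operation $p\to p^{-1}$ inverts both arguments of $W_i$ and multiplies $|V_i(\F_p)|$ by $p^{-\dim V_i}$. We explain in \S\ref{sec:recip} why this is intrinsic in our situation.

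\subsection{The main results}

The abelian case, treated in \S\ref{sec:abelian}, is elementary. For $d=1$ it is \cite[Proposition 1.1]{BS}.

\begin{proposition}\label{prop:abelian}
If $G=G_a^d$, then $\displaystyle\zeta_G(s)=\prod_{i=0}^{d-1}\frac{\zeta(s-i)^2}{\zeta(2s-i)}$.
\end{proposition}

Our first theorem, proved in \S\ref{sec:recip} and \S\ref{sec:cong}, sharpens the main theorem of \cite{BS}.

\begin{theorem}\label{thm:local}
There are a finite set $\Sigma$ of primes, smooth projective schemes $V_1,\dots,V_r$ over $\Z[\Sigma^{-1}]$, and rational functions $W_1,\dots,W_r\in\Q(q,t)$ such that the following hold for all $p\notin\Sigma$.
\begin{enumerate}
\item $\zeta_{G,p}(s)=\sum_i|V_i(\F_p)|\,W_i(p,p^{-s})$. Each $W_i$ is an element of $\Z[q^{\pm1},t]$ divided by a product of factors $1-q^at^b$ with $b\ge0$ and $(a,b)\ne(0,0)$.
\item $\zeta_{G,p}(s)|_{p\to p^{-1}}=(-1)^d\,p^{\binom d2}\,\zeta^{\rm pw}_{G,p}(s)$.
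\item The degree of $\zeta_{G,p}$ in $p^{-s}$ (that of the numerator minus that of the denominator) is zero if $G$ is abelian, and negative otherwise.
\item An identity $\zeta_{G,p}(s)|_{p\to p^{-1}}=\gamma p^{-ms}\zeta_{G,p}(s)$, with $\gamma\in\C$ and $m\in\Z$, holds if and only if $G$ is abelian.
\end{enumerate}
\end{theorem}

Our second theorem, proved in \S\ref{sec:global}, answers the question of growth.

\begin{theorem}\label{thm:global}
The supremum $\alpha=\alpha(G)$ is attained, and so is rational, and $\beta=\beta(G)$ is finite. The series $\zeta_G$ has abscissa of convergence $\alpha$. For some $\delta>0$ it continues meromorphically to $\Re s>\alpha-\delta$, where its only pole is at $\alpha$ and has order $\beta$. Moreover,
\[
\CG_x=x^\alpha P(\log x)+O(x^{\alpha-\delta}),
\]
where $P$ is a polynomial of degree $\beta-1$ with positive leading coefficient.
\end{theorem}

\begin{corollary}\label{cor:main}
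\begin{enumerate}
\item The degree of commensurability growth depends only on $\g\otimes\C$.
\item There are $D_1,\dots,D_h\in\Z[q^{\pm1}]$ such that $\cg_{p^i}=\sum_{j=1}^hD_j(p)\,\cg_{p^{i-j}}$ for all $p\notin\Sigma$ and all $i>h$.
\end{enumerate}
\end{corollary}

In \S\ref{sec:examples} we use the formulas for $\alpha$ and $\beta$ to obtain a sharp upper bound and some exact values.

\begin{proposition}\label{prop:exponents}
\begin{enumerate}
\item If $G$ is abelian, then $(\alpha,\beta)=(d,2)$. Otherwise
\[
\max\{\dim \g/[\g,\g],\ \dim Z(\g)\}\le\alpha\le d-1,
\]
and $\alpha=d-1$ if and only if $\dim[\g,\g]=1$.
\item For the Heisenberg group, $(\alpha,\beta)=(2,3)$.
\item If $\g$ is free nilpotent of class two on $r\ge8$ generators, then $(\alpha,\beta)=(\binom r2,1)$. In this case $\Gamma$ has $O(x^{\alpha-\delta})$ subgroups of index at most $x$, for some $\delta>0$.
\end{enumerate}
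\end{proposition}

The varieties in Theorem \ref{thm:local} cannot be dispensed with, since every projective variety leaves its trace on some $G$.

\begin{proposition}\label{prop:universal}
For every projective variety $Y$ over $\Q$ there are a group $G$ of class two, a polynomial $f$, and an integer $r$ such that $\cg_{p^2}=f(p)+(p+1)p^r|Y(\F_p)|$ for almost all $p$.
\end{proposition}

Our proofs replace the good bases of \cite{BS} by an integral over the flag variety. The combination of this integral with principalization, Stanley's reciprocity theorem and a Coxeter group identity is due to Voll \cite{Vo}, who built on \cite{De,DM}. For subgroups the index is linear in the elementary divisors, so rescaling a lattice by $p$ converts reciprocity into a functional equation. The commensurability index is only piecewise linear, and this is why powerful subgroups appear. To rule out a functional equation we use a separate argument, based on congruences modulo $p$.

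Our treatment of the Euler product follows the strategy of \cite{dSG}. Subalgebras over $F[[z]]$ were studied by du Sautoy and Loeser \cite{dSL}. Sulca \cite{Su} proved the analogue of Corollary \ref{cor:main}(1) for subgroup growth. Derakhshan \cite{Der} reports a general theorem giving a rational abscissa and some meromorphic continuation for Euler products of definable integrals. With the integral of \cite{BS}, it offers another route to those two qualitative statements; we do not use it. For nontrivial unipotent groups, the only explicit estimates of $\CG_x$ that we know of concern $d=1$ \cite{BKS}. We do not obtain a formula for $\alpha(G)$ in terms of elementary invariants of a general $G$.

\subsubsection*{\emph{Notation}}

\noindent
$N=\binom d2$, $\ L_p=L\otimes\Z_p$, and $\zeta_K$ is the Dedekind zeta function of a number field $K$.\\
$|\lambda|=\sum_i|\lambda_i|$ and $\rho(\lambda)=\sum_{i<j}(\lambda_j-\lambda_i)=\sum_i(2i-d-1)\lambda_i$ for $\lambda\in\R^d$.\\
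$\gamma_i(M)$ is the $i$th term of the lower central series of a Lie ring $M$.\\
A lattice $\Lambda$ over $\cO$, with uniformizer $\pi$, is \emph{powerful} if $[\Lambda,\Lambda]\subset\pi\Lambda$.

\section{The abelian case}\label{sec:abelian}

\begin{proof}[Proof of Proposition \ref{prop:abelian}]
The finite-index subgroups of $\Z^d$ are enumerated by $\xi(s)=\prod_{i=0}^{d-1}\zeta(s-i)$ \cite[Proposition 1.1]{GSS}. By duality, so are the lattices containing a given lattice. Sum $([\Z^d:M][\Delta:M])^{-s}$ over all pairs of lattices $(M,\Delta)$ with $M\le\Z^d\cap\Delta$. Summing first over $\Delta$ gives $\xi(s)^2$. Summing first over $M$ gives $\zeta_G(s)\xi(2s)$.
\end{proof}

\section{Unipotent algebraic groups}

We first pass from groups to Lie lattices. Let $b_k(p)$ be the number of Lie $\Z_p$-lattices at distance $k$.

\begin{lemma}\label{lem:lie}
\begin{enumerate}
\item For almost all $p$, the logarithm is a bijection from the compact open $H\le G(\Q_p)$ with $\ci(\Gamma_p,H)=p^k$ to the Lie $\Z_p$-lattices at distance $k$. It matches powerful groups with powerful lattices.
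\item For each prime $p$ there is a constant $C$ with $\cg_{p^k}\le C\sum_{j\le k+C}b_j(p)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponential map carries Haar measure to Haar measure. Hence $\ci(\exp\Lambda,\exp\Lambda')=\ci(\Lambda,\Lambda')$ whenever $\Lambda,\Lambda'$ are lattices whose exponentials are groups.

For $p>c$, the Lazard correspondence \cite[Chapter 10]{Kh} matches compact open subgroups with Lie lattices, and gives $\log[H,H]=[\log H,\log H]$ and $\log H^p=p\log H$. Thus $\log\Gamma_p$ is the Lie lattice generated by the logarithms of a finite generating set of $\Gamma$. This equals $L_p$ for almost all $p$, which proves (1).

For (2), let $\mathfrak f$ be the free nilpotent Lie $\Q_p$-algebra of class $c$ on $x_1,\dots,x_d$. Let $B$ be the compact open subgroup of $\exp\mathfrak f$ topologically generated by the $\exp x_i$. A sufficiently small multiple of any lattice in $\mathfrak f$ is a Lie lattice whose exponential is a group. Applying an automorphism $x_i\mapsto p^{-j}x_i$, we find such a lattice $\Lambda^+$ with $B\le\exp\Lambda^+$. Put $m=[\exp\Lambda^+:B]$.

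A compact open $H\le G(\Q_p)$ has $d$ topological generators. It is therefore the image of $B$ under the map induced by a surjection $\varphi:\mathfrak f\to\g\otimes\Q_p$. The Lie lattice $\Lambda(H):=\varphi(\Lambda^+)$ exponentiates to a group containing $H$ with index at most $m$. That group also has $d$ generators, so the fibers of $H\mapsto\Lambda(H)$ have bounded size. Fix $j$ such that $\exp(p^jL_p)$ is a group. The inequality $\ci(A_1,A_3)\le\ci(A_1,A_2)\ci(A_2,A_3)$ \cite[\S1]{BKS} gives
\[
\ci(L_p,\Lambda(H))\le p^{jd}\,\ci(\exp (p^jL_p),\Gamma_p)\,\ci(\Gamma_p,H)\,m ,
\]
and (2) follows.
\end{proof}

\subsection{$p$-adic formulation}

Let $\cO$ be a compact discrete valuation ring, with uniformizer $\pi$, valuation $v$, fraction field $K$ and residue field $\F_q$. For $\eps\in\{0,1\}$ put
\[
Z^\eps_\cO(t):=\sum_{[\Lambda,\Lambda]\subset\pi^\eps\Lambda}t^{\dist(\Lambda)} .
\]
Every lattice has the form $\bigoplus_i\pi^{\lambda_i}\cO e_i$, for some basis $(e_i)$ of $L_\cO$ and a unique integer vector $\lambda=(\lambda_1\le\dots\le\lambda_d)$, its \emph{type}. Its distance is $|\lambda|$. Set $I(\lambda)=\{i:\lambda_i<\lambda_{i+1}\}$. For $I\subset\{1,\dots,d-1\}$, let $P_I$ be the Poincar\'e polynomial of the subgroup of $S_d$ generated by the transpositions $(i\ \,i{+}1)$ with $i\notin I$. Put $w_I(q)=1/P_I(q^{-1})$. By \cite[V, (2.9)]{Mac}, the number of lattices of type $\lambda$ is
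\begin{equation}\label{eq:type}
q^{\rho(\lambda)}\,P_\emptyset(q^{-1})\,w_{I(\lambda)}(q).
\end{equation}

Let $\Fl$ be the scheme of complete flags $0=U_0\subset\dots\subset U_d$ in $L$. It is smooth and projective over $\Z$ of relative dimension $N$. Let $\mu$ be the canonical measure on $\Fl(\cO)$, for which each fiber of reduction modulo $\pi^j$ has mass $q^{-jN}$. It is $\mathrm{GL}(L_\cO)$-invariant and has total mass $P_\emptyset(q^{-1})$.

The bracket gives maps of vector bundles $U_i\otimes U_j\to L/U_{l-1}$ on $\Fl$. Let $\mathcal I_{ijl}$ be the ideal sheaf generated by the entries of this map, and let $o_{ijl}(U)$ be its valuation at $U\in\Fl(\cO)$. From now on we discard the triples with $\mathcal I_{ijl}=0$.

\begin{lemma}\label{lem:integral}
We have
\[
Z^\eps_\cO(t)=\sum_{\lambda}w_{I(\lambda)}(q)\,q^{\rho(\lambda)}t^{|\lambda|}\,\mu\{U:\lambda_i+\lambda_j-\lambda_l+o_{ijl}(U)\ge\eps\text{ for all }i,j,l\}.
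\]
\end{lemma}

\begin{proof}
For a flag $U$ and a type $\lambda$, an adapted basis shows that
\[
\Lambda(U,\lambda):=\sum_i\pi^{\lambda_i}U_i=\bigcap_l\,(\pi^{\lambda_l}L_\cO+KU_{l-1}).
\]
So $\Lambda=\Lambda(U,\lambda)$ satisfies $[\Lambda,\Lambda]\subset\pi^\eps\Lambda$ if and only if $\pi^{\lambda_i+\lambda_j}[U_i,U_j]\subset\pi^{\lambda_l+\eps}L_\cO+KU_{l-1}$ for all $i,j,l$. These are the stated inequalities; discarded triples impose no condition. The map $U\mapsto\Lambda(U,\lambda)$ is equivariant and onto the lattices of type $\lambda$, so its fibers have equal measure. Now apply (\ref{eq:type}).
\end{proof}

Principalize the product of the $\mathcal I_{ijl}$ over $\Q$ \cite[Theorem 1.0.1]{Wl}. We obtain a smooth projective $\tFl$, a birational morphism $h:\tFl\to\Fl_\Q$, and a simple normal crossing divisor $\bigcup_{u\in T}E_u$, off which $h$ is an isomorphism onto its image. The ideal $\mathcal I_{ijl}$ pulls back to that of a divisor $\sum_un_{ijl,u}E_u$. The Jacobian of $h$ has divisor $\sum_u(\nu_u-1)E_u$, with $\nu_u\ge1$. For $J\subset T$ put
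\[
E_J=\bigcap_{u\in J}E_u,\qquad E_J^\circ=E_J\setminus\bigcup_{u\notin J}E_u,
\]
where $E_\emptyset=\tFl$. Each $E_J$ is empty or smooth projective of pure dimension $N-|J|$, and $E_J^\circ$ is dense in it.

Choose a finite set $\Sigma$ of primes such that all these data and properties spread out over $\Z[\Sigma^{-1}]$. We include in $\Sigma$ the primes $p\le \max(d,2)$ and the exceptions to Lemma \ref{lem:lie}(1). If $G$ is nonabelian, we also include the primes with $[L,L]\subset pL$.

On $\R^d\times\R^T$ define linear forms
\[
A(\lambda,m)=\rho(\lambda)-\sum_u\nu_um_u,\qquad \ell_{ijl}(\lambda,m)=\lambda_i+\lambda_j-\lambda_l+\sum_un_{ijl,u}m_u .
\]
Let $C_{I,J}$ be the cone defined by
\[
\lambda_i\le\lambda_{i+1}\ (\text{with equality for }i\notin I),\qquad m_u\ge0\ (\text{with equality for }u\notin J),\qquad \ell_{ijl}\ge0 .
\]
Adding $1$ to every $\lambda_i$ raises every $\ell_{ijl}$ by $1$. Hence $\dim C_{I,J}=1+|I|+|J|$, and the relative interior $C_{I,J}^\circ$ is given by $I(\lambda)=I$, $\operatorname{supp}m=J$ and all $\ell_{ijl}>0$.

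For a subset $C\subset\R^d\times\R_{\ge0}^T$, let $\Phi_C(q,t)=\sum q^{A(\lambda,m)}t^{|\lambda|}$, summed over the integer points of $C$. For $q>1$ this is a well-defined power series in $t$. Finally put
\[
\eta_J=q^{-N}(q-1)^{|J|}|E_J^\circ(\F_q)|,\qquad
\widetilde\eta_J=\sum_{J'\supset J}(-1)^{|J'\setminus J|}\eta_{J'},\qquad
\widetilde w_I=\sum_{I'\supset I}(-1)^{|I'\setminus I|}w_{I'} .
\]

\begin{proposition}\label{prop:formula}
If the residue characteristic of $\cO$ is not in $\Sigma$, then
\begin{equation}\label{eq:sum}
Z^\eps_\cO(t)=\sum_{(\lambda,m)}w_{I(\lambda)}\,\eta_{\operatorname{supp}m}\,q^{A(\lambda,m)}t^{|\lambda|},
\end{equation}
summed over types $\lambda$ and $m\in\Z_{\ge0}^T$ with all $\ell_{ijl}(\lambda,m)\ge\eps$. Consequently
\begin{equation}\label{eq:cones}
Z^0_\cO=\sum_{I,J}\widetilde w_I\,\widetilde\eta_J\,\Phi_{C_{I,J}},\qquad Z^1_\cO=\sum_{I,J}w_I\,\eta_J\,\Phi_{C^\circ_{I,J}} .
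\end{equation}
\end{proposition}

\begin{proof}
We argue as in \cite{De}. By properness, $h:\tFl(\cO)\to\Fl(\cO)$ is a bijection away from null sets. The points reducing to a given point of $E_J^\circ(\F_q)$ form a disc $(\pi\cO)^N$, whose coordinates include equations $y_u$ of $E_u$ for $u\in J$. Let $m$ have support $J$. The part of the disc where $v(y_u)=m_u$ for all $u\in J$ has measure $q^{-N}(q-1)^{|J|}q^{-\sum m_u}$. On this part the Jacobian has absolute value $q^{-\sum(\nu_u-1)m_u}$, and $o_{ijl}\circ h=\sum_un_{ijl,u}m_u$. Changing variables in Lemma \ref{lem:integral} gives (\ref{eq:sum}).

The first formula of (\ref{eq:cones}) follows by M\"obius inversion. The second holds because an integer is positive exactly when it is at least $1$.
\end{proof}

In particular, $Z^\eps_\cO$ depends only on $q$. Comparing $\Z_p$ with $\F_p[[z]]$ gives
\begin{equation}\label{eq:transfer}
\cg_{p^k}=|X_k(\F_p)|\qquad\text{for all $p\notin\Sigma$ and all $k$.}
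\end{equation}

\subsection{Reciprocity}\label{sec:recip}

\begin{lemma}\label{lem:stanley}
Let $C\subset\R^d\times\R_{\ge0}^T$ be a rational polyhedral cone. Then $\Phi_C$ and $\Phi_{C^\circ}$ are rational functions of the shape described in Theorem \ref{thm:local}(1), and
\[
\Phi_C(q^{-1},t^{-1})=(-1)^{\dim C}\,\Phi_{C^\circ}(q,t).
\]
\end{lemma}

\begin{proof}
We induct on the number of coordinates $\lambda_i$ that take both signs on $C$. If there are none, then $C$ is pointed and $|\lambda|$ is linear on $C$. Stanley's theorem \cite[Theorem 4.6.14]{St} gives the asserted identity for the multivariate generating functions of $C$ and $C^\circ$, whose denominator factors correspond to the rays of $C$. We may specialize, because $(A,|\lambda|)\ne(0,0)$ on each ray: if $\lambda=0$ then $A<0$.

Otherwise, let $\lambda_i$ take both signs. Let $C_+,C_-,C_0$ be the parts of $C$ where $\lambda_i\ge0$, $\lambda_i\le0$, $\lambda_i=0$. Then $\dim C_\pm=\dim C=\dim C_0+1$, and
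\[
\Phi_C=\Phi_{C_+}+\Phi_{C_-}-\Phi_{C_0},\qquad \Phi_{C^\circ}=\Phi_{C_+^\circ}+\Phi_{C_-^\circ}+\Phi_{C_0^\circ}.
\]
The induction hypothesis finishes the proof.
\end{proof}

Fix $p\notin\Sigma$ and write $q=p^f$. By the Weil conjectures, $|E_J(\F_q)|$ is a finite sum $\sum\pm\omega^f$ with nonzero $\omega$. We use this sum to define it for all $f\in\Z$. Replacing $f$ by $-f$ then multiplies it by $q^{-(N-|J|)}$. Since $|E_J^\circ|=\sum_{J'\supset J}(-1)^{|J'\setminus J|}|E_{J'}|$, the formulas (\ref{eq:cones}) define rational functions $Z^\eps(f,t)$ for all $f\ne0$. The operation $p\to p^{-1}$ sends $Z^0(1,t)$ to $Z^0(-1,t^{-1})$.

An exponential sum in $f$ that vanishes for all $f\ge1$ vanishes for all $f\in\Z$. Clearing denominators, we see that $Z^\eps(-1,t)$ is determined by the series $Z^\eps_{\F_q[[z]]}(t)$ for $f\ge1$. So the operation does not depend on our choices (compare \cite{Ro}).

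\begin{proof}[Proof of Theorem \ref{thm:local}, parts (1)--(3)]
Part (1) follows from (\ref{eq:cones}) and Lemmas \ref{lem:lie} and \ref{lem:stanley}, with the nonempty $E_J$ as the $V_i$. Here we use that $w_I$ is a product of terms $(1-q^{-1})/(1-q^{-j})$.

Solomon's identity \cite[\S1.11]{Hu} reads $\sum_{I'\supset I}(-1)^{d-1-|I'|}/P_{I'}(x)=1/P_I(x^{-1})$. It gives
\[
\widetilde w_I(q^{-1})=(-1)^{d-1-|I|}w_I(q).
\]
Expanding each $|E_{J'}^\circ|$ by inclusion--exclusion and using the binomial theorem, we get
\[
\widetilde\eta_J(f)=q^{-N}(q-1)^{|J|}\sum_{J'\supset J}(-q)^{|J'\setminus J|}|E_{J'}(\F_q)| .
\]
Therefore
\[
\widetilde\eta_J(-f)=(1-q)^{|J|}\sum_{J'\supset J}(-1)^{|J'\setminus J|}|E_{J'}(\F_q)|=(-1)^{|J|}q^N\eta_J(f).
\]
Lemma \ref{lem:stanley} contributes the sign $(-1)^{1+|I|+|J|}$. Comparing the two sums in (\ref{eq:cones}) term by term yields
\begin{equation}\label{eq:recip}
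Z^0(-f,t^{-1})=(-1)^dq^N Z^1(f,t)\qquad(f\ne0).
\end{equation}
The case $f=1$ is part (2).

The function $Z^1(f,t)$ is regular at $t=0$. For $f\ge1$ its value there is $1$ if $L\otimes\F_q[[z]]$ is powerful, that is, if $G$ is abelian, and is $0$ otherwise. The same value is then taken at $f=-1$. Now (\ref{eq:recip}) with $f=-1$ gives part (3).
\end{proof}

\subsection{Congruences and the end of the proof of Theorem \ref{thm:local}}\label{sec:cong}

In this subsection $p\notin\Sigma$, lattices are over $\Z_p$, and congruences are modulo $p$. We need a version of Frobenius's theorem on subgroups of finite $p$-groups.

\begin{lemma}\label{lem:frob}
Let $M$ be a Lie lattice and $a\ge0$. The number of Lie lattices contained in $M$ with index $p^a$ is $\equiv1$. So is the number of Lie lattices containing $M$ with index $p^a$.
\end{lemma}

\begin{proof}
By a \emph{chain} we mean a chain of Lie lattices with all steps of index $p$. Let $M_1\subsetneq M_2$ be Lie lattices. The Lie lattices of index $p$ in $M_2$ that contain $M_1$ correspond to the hyperplanes of $M_2/(M_1+pM_2+[M_2,M_2])$. This space is nonzero by nilpotence, so their number is $\equiv1$. By induction, the number of chains from $M_1$ to $M_2$ is $\equiv1$.

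It therefore suffices to count chains of length $a$ starting at $M$, and so to treat $a=1$. The sublattices correspond to the hyperplanes of $M/(pM+[M,M])$. The lattice $M+\Z_pp^{-1}x$, with $x\in M\setminus pM$, is a Lie lattice exactly when $x$ spans an ideal of $M/pM$, that is, when $x$ is central there. Both counts are $\equiv1$.
\end{proof}

For $a,b\ge0$, let $R^\eps(a,b)$ be the number of $\Lambda$ with $[\Lambda,\Lambda]\subset p^\eps\Lambda$ such that
\[
[L_p:L_p\cap\Lambda]=p^{a-i}\quad\text{and}\quad[\Lambda:L_p\cap\Lambda]=p^{b-i}\quad\text{for some }i\ge0.
\]
Then $\sum_{a,b}R^\eps(a,b)t^{a+b}=Z^\eps_{\Z_p}(t)/(1-t^2)$.

\begin{lemma}\label{lem:cong}
We have $R^0(a,b)\equiv1$ for all $(a,b)$, and $R^1(a,b)\equiv1$ for all but finitely many $(a,b)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:frob}, $R^\eps(a,b)$ is congruent to the number of pairs $(M,\Lambda)$ in which $[\Lambda,\Lambda]\subset p^\eps\Lambda$ and $M$ is a Lie lattice of index $p^a$ in $L_p$ and of index $p^b$ in $\Lambda$. The number of choices of $M$ is $\equiv1$. For $\eps=0$, so is the number of choices of $\Lambda$ given $M$.

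For $\eps=1$, the condition is that $p^{-1}\Lambda$ be a Lie lattice containing the Lie lattice $M^*$ generated by $p^{-1}M$. Since $M^*\subset p^{-c}M$, the number of choices of $\Lambda$ is $\equiv1$ whenever $b\ge cd$.

It remains to treat $\eps=1$ with $b$ fixed and $a$ large. Give $L_p$ volume $1$, and let $\mathcal S$ be the set of powerful $\Lambda$ with $[\Lambda+L_p:L_p]\le p^b$. Then $R^1(a,b)$ counts the members of $\mathcal S$ of volume $p^{b-a}$. Every member lies in $p^{-b}L_p$. The lattice
\[
Q=\sum_{i=1}^cp^{(b+1)(c+1-i)}\gamma_i(L_p)\subset L_p
\]
satisfies $[p^{-b}L_p,Q]\subset pQ$. Hence $Q\in\mathcal S$, and $\Lambda+Q\in\mathcal S$ for all $\Lambda\in\mathcal S$.

Let $\mathcal S_\Lambda$ be the set of powerful sublattices of $\Lambda$. Then $\mathcal S$ is the union of the $\mathcal S_\Lambda$ over the finitely many $\Lambda\in\mathcal S$ that contain $Q$. This family of sets is closed under intersection, since $\mathcal S_\Lambda\cap\mathcal S_{\Lambda'}=\mathcal S_{\Lambda\cap\Lambda'}$. Suppose that $p^{b-a}$ is at most the volume of $Q$. Lemma \ref{lem:frob}, applied to $p^{-1}\Lambda$, shows that each of these sets has $\equiv1$ members of volume $p^{b-a}$. By inclusion--exclusion, so does their union.
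\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}, part (4)]
If $G$ is abelian, then $\zeta^{\rm pw}_{G,p}=\zeta_{G,p}$ and part (2) applies. Conversely, by part (2), a functional equation gives $Z^1_{\Z_p}=\gamma' t^mZ^0_{\Z_p}$ for some constant $\gamma'$. Then $m$ is the least distance of a powerful lattice, and $\gamma'$ is a positive integer. Since $pL_p$ is powerful, $0\le m\le d<p$.

Divide by $1-t^2$ and compare coefficients of $t^k$. Lemma \ref{lem:cong} gives $k+1\equiv\gamma'(k+1-m)$ for all large $k$. Thus $\gamma'\equiv1$ and $m\equiv0$, so $m=0$. Hence $L_p$ is powerful, and $G$ is abelian by the choice of $\Sigma$.
\end{proof}

\subsection{The Euler product and the proof of Theorem \ref{thm:global}}\label{sec:global}

We use the Lang--Weil estimate \cite{LW} in the following form. Let $X$ be of finite type over $\Z$, with $\dim X_\Q\le e$. Then
\begin{equation}\label{eq:LW}
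|X(\F_p)|=p^e\sum_Vr_V(p)+O(p^{e-1/2}).
\end{equation}
Here $V$ runs over the $e$-dimensional irreducible components of $X_\Q$, the field $K_V$ is the algebraic closure of $\Q$ in the function field of $V$, and $r_V(p)$ is the number of primes of $K_V$ of norm $p$. Each $r_V$ has mean value $1$. So $\dim X_\Q$ is the least exponent $e$ with $|X(\F_p)|=O(p^e)$.

Let $\mathcal C$ be the union of the cones $C_{I,J}$ with $E_J\ne\emptyset$. Cut it into finitely many pointed rational cones on which $|\lambda|$ is linear. Among the integral generators of their rays with $\lambda\ne0$, choose $(\lambda^*,m^*)$ maximizing $A/|\lambda|$. Call the maximum $\alpha_0$, and put $k_0=|\lambda^*|$. Since $A<0$ on the other rays,
\begin{equation}\label{eq:alpha0}
A(\lambda,m)\le\alpha_0|\lambda|\quad\text{on }\mathcal C .
\end{equation}
Taking $\lambda=(1,\dots,1)$ and $m=0$ shows that $\alpha_0\ge0$.

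\begin{lemma}\label{lem:bound}
There is a constant $C$ such that $\cg_{p^k}\le C(k+1)^Cp^{\alpha_0k}$ for all primes $p$ and all $k$. Moreover, $\dim X_k\le\alpha_0k$ for all $k$, with equality for $k=k_0$.
\end{lemma}

\begin{proof}
Fix $\kappa\ge0$ and a type $\lambda$ with $|\lambda|=k$. There are at most $(r+1)^{|T|}$ vectors $m\in\Z^T_{\ge0}$ with $\sum\nu_um_u=r$, and $\rho(\lambda)\le dk$. Summing over $r$, we get
\begin{equation}\label{eq:msum}
\sum_{m:\ A(\lambda,m)\le\alpha_0k+\kappa}p^{A(\lambda,m)}=O\big((k+1)^{|T|}p^{\alpha_0k+\kappa}\big),
\end{equation}
uniformly in $p$ and $\lambda$. There are at most $(2k+1)^d$ such types. For $p\notin\Sigma$, we have $w_I\le1$, the $\eta_J$ are bounded, and only points of $\mathcal C$ contribute to (\ref{eq:sum}). So (\ref{eq:alpha0}) and (\ref{eq:msum}) with $\kappa=0$ give the bound for these primes.

Now let $p\in\Sigma$, and let constants depend on $p$. Cover the compact manifold $\tFl(\Q_p)$ by finitely many compact open charts in $\Z_p^N$. We choose each chart so that the divisors meeting it are coordinate hyperplanes $y_u=0$, for $u$ in a set $J$ with $E_J\ne\emptyset$. Put $m_u=v(y_u)$ for $u\in J$, and $m_u=0$ otherwise. On the chart, $o_{ijl}\circ h-\sum_un_{ijl,u}m_u$ is bounded in absolute value by some $\kappa_1$. The set of points with given $m$ has $h^*\mu$-measure $O(p^{-\sum\nu_um_u})$.

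If $\Lambda(h(y),\lambda)$ is a Lie lattice, then $(\lambda+\kappa_1(1,\dots,1),m)\in\mathcal C$. This shift does not change $A$, so $A(\lambda,m)\le\alpha_0(|\lambda|+d\kappa_1)$. Lemma \ref{lem:integral} and (\ref{eq:msum}) now bound $b_k(p)$ as required, and Lemma \ref{lem:lie}(2) transfers the bound to $\cg_{p^k}$. As $\Sigma$ is finite, the first claim follows.

By (\ref{eq:transfer}) and (\ref{eq:LW}), we get $\dim X_k\le\alpha_0k$. For $J=\operatorname{supp}m^*$, the variety $E_J^\circ$ is nonempty of dimension $N-|J|$. So $\eta_J\ge1/2$ for infinitely many $p$, by (\ref{eq:LW}). Also $w_I\ge1/d!$. For these $p$, the term $(\lambda^*,m^*)$ of (\ref{eq:sum}) gives $\cg_{p^{k_0}}\ge p^{\alpha_0k_0}/(2\,d!)$. Hence $\dim X_{k_0}\ge\alpha_0k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Lemma \ref{lem:bound}, $\alpha\ge\alpha_0+1/k_0$, while $(\dim X_k+1)/k\le\alpha_0+1/k<\alpha$ for $k>k_0$. So the supremum is attained, only $k\le k_0$ contribute to $\beta$, and $1\le\beta<\infty$. Let $V$ run over the components counted by $\beta$. Write $k_V$ for the index $k$ with $V\subset X_k$, and set $s_V=k_V(s-\alpha)+1$.

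Let $\delta>0$ be small and $\Re s\ge\alpha-\delta$. By Lemma \ref{lem:bound}, every $\zeta_{G,p}$ converges in this region, and
\begin{equation}\label{eq:tail}
\sum_{k>k_0}\cg_{p^k}|p^{-ks}|=O\big(p^{-(k_0+1)(1/k_0-\delta)}\big).
\end{equation}
For $1\le k\le k_0$, equations (\ref{eq:transfer}) and (\ref{eq:LW}) give
\[
\cg_{p^k}=p^{\alpha k-1}\sum_{k_V=k}r_V(p)+O(p^{\alpha k-1-\theta})
\]
for some $\theta>0$. (If the sum is empty, this holds because $\dim X_k<\alpha k-1$.) Therefore, once $\delta$ is small enough, there is $\theta'>0$ with
\[
\zeta_{G,p}(s)=1+\sum_Vr_V(p)\,p^{-s_V}+O(p^{-1-\theta'}).
\]
The Euler factor of $\zeta_{K_V}(s_V)^{-1}$ at $p$ is $1-r_V(p)p^{-s_V}+O(p^{-2+2k_0\delta})$. Shrinking $\delta$ and $\theta'$, we conclude that
\[
\zeta_G(s)=H(s)\prod_V\zeta_{K_V}(s_V),
\]
where $H$ is an Euler product whose factors are $1+O(p^{-1-\theta'})$, uniformly on $\Re s\ge\alpha-\delta$. Thus $H$ is holomorphic and bounded there. Its factors are positive at $\alpha$, so $H(\alpha)>0$.

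Each $\zeta_{K_V}(s_V)$ has a simple pole at $s=\alpha$, no other pole, and polynomial growth in vertical strips. This proves the analytic assertions. Finally, we apply the Tauberian theorem \cite[Theorem B]{PTZ}. It concerns a Dirichlet series with nonnegative coefficients that continues to $\Re s\ge\alpha-\delta>0$ with polynomial growth and with no pole other than $\alpha$. Its conclusion for our series is that
\[
\CG_x=\operatorname{Res}_{s=\alpha}\big(\zeta_G(s)x^s/s\big)+O(x^{\alpha-\delta'})
\]
for some $\delta'>0$. The residue has the stated form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The variety $X_k\otimes\C$ depends only on $\g\otimes\C$, which gives (1). For (2), let $1-\sum_{j=1}^hD_j(q)t^j$ be the product of the denominator factors with $b\ge1$ in Theorem \ref{thm:local}(1). At $q=p$, its product with $\sum_i\cg_{p^i}t^i$ is a polynomial. That polynomial has degree at most $h$ by Theorem \ref{thm:local}(3).
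\end{proof}

\section{Examples}\label{sec:examples}

In this section $p$ is large, lattices are over $\Z_p$, and implied constants may depend on $k$. By (\ref{eq:transfer}) and (\ref{eq:LW}), if $\cg_{p^k}\sim mp^e$ as $p\to\infty$, with $m>0$, then $X_k$ has dimension $e$ and exactly $m$ components of that dimension.

\begin{proof}[Proof of Proposition \ref{prop:exponents}, parts (1) and (2)]
The abelian case follows from Proposition \ref{prop:abelian}, so let $G$ be nonabelian. The proof of Lemma \ref{lem:frob} shows that $\cg_p$ is the total number of points in the projective spaces of the abelianization and of the center of $L/pL$. This gives the lower bound.

By (\ref{eq:type}), there are $\sim p^{\rho(\lambda)}$ lattices of type $\lambda$. If $|\lambda|=k$ and $\lambda$ has two positive or two negative entries, then $\rho(\lambda)\le(d-1)k-2$. Otherwise $\lambda=(-b,0,\dots,0,a)$ and $\rho(\lambda)=(d-1)k$. Let $\Lambda$ be a Lie lattice of this type.
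\begin{itemize}
\item If $a>0$, the image of $\Lambda\cap L_p$ in $L/pL$ is a subalgebra of codimension one, so it contains the derived algebra. By equivariance, this happens for a proportion $O(p^{-\dim[\g,\g]})$ of the lattices of type $\lambda$.
\item If $a=0<b$, the image of $p^b\Lambda$ in $L/pL$ is a one-dimensional ideal, so it is central. The center has codimension at least two, so this happens for a proportion $O(p^{-2})$.
\end{itemize}
Hence $\dim X_k\le(d-1)k-\min(2,\dim[\g,\g])$. Together with the lower bound, this proves (1).

For the Heisenberg group, take $L=\langle x_1,x_2,y\rangle$ with $[x_1,x_2]=y$. Here $\alpha=2$, and only the types $(-b,0,a)$ with $a>0$ can affect $\beta$. If $\Lambda\cap\Q_py=p^j\Z_py$, then $[\Lambda,\Lambda]=p^{a-b-j}\Z_py$. So $\Lambda$ is a Lie lattice exactly when $p^{\lfloor(a-b)/2\rfloor}y\in\Lambda$. In terms of the coordinates $(y_1,y_2,y_3)$ of $y$ in an adapted basis, this says that
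\[
v(y_3)\ge\lceil(a+b)/2\rceil\quad\text{and}\quad v(y_2)\ge\lceil(b-a)/2\rceil .
\]
For a Haar-random basis, these coordinates are equidistributed among primitive vectors. The proportion of Lie lattices is thus $\sim p^{-1}$ for $(a,b)=(1,0),(2,0),(1,1)$, and is $O(p^{-2})$ otherwise. So $\cg_p\sim p$, $\cg_{p^2}\sim2p^3$, and $\cg_{p^k}=O(p^{2k-2})$ for $k\ge3$. Hence $\beta=3$.
\end{proof}

In the remaining proofs $L_p=V\oplus Z$, where $Z$ is central and $[V,V]=Z$. For a lattice $\Lambda$, let $\bar\Lambda$ be its projection to $\Q_pV$, and let $\Lambda'=\Lambda\cap\Q_pZ$. Then $\Lambda$ is determined by $\bar\Lambda$, $\Lambda'$ and a homomorphism $\phi:\bar\Lambda\to\Q_pZ/\Lambda'$. It is a Lie lattice exactly when $[\bar\Lambda,\bar\Lambda]\subset\Lambda'$. With $M=L_p\cap\Lambda$, we have $\dist(\Lambda)=a_1+a_2+b_1+b_2$, where
\[
[V:\bar M]=p^{a_1},\quad[Z:M']=p^{a_2},\quad[\bar\Lambda:\bar M]=p^{b_1},\quad[\Lambda':M']=p^{b_2}.
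\]

\begin{proof}[Proof of Proposition \ref{prop:exponents}, part (3)]
Here $V$ has rank $r$, and $Z=\wedge^2V$ has rank $e=\binom r2$. Fix $a_1,a_2,b_1,b_2$ with sum $k\ge1$, and count the corresponding Lie lattices $\Lambda$.

The group $Z/M'$ is killed by $p^{a_1}$, because $M'\supset\wedge^2\bar M\supset p^{a_1}Z$. So the conjugate of its partition can be written $(\mu_1,\dots,\mu_{a_1})$, with $\sum\mu_j=a_2$. Fix it too. By (\ref{eq:type}), the numbers of choices of $\bar M$ and $M'$ are $O(p^{(r-1)a_1})$ and $O(p^{\sum\mu_j(e-\mu_j)})$. There are then $p^{ra_2}$ choices of $M$. Next, there are $O(p^{(r-1)b_1})$ choices of $\bar\Lambda$ and $O(p^{(e-1)b_2})$ choices of $\Lambda'$. The restriction of $\phi$ to $\bar M$ is determined by $M$, and it has $p^{eb_1}$ extensions to $\bar\Lambda$. In total we have $O(p^{ek+E})$ lattices, where
\[
E=(r-1-e)a_1+\sum_j\mu_j(r-\mu_j)+(r-1)b_1-b_2 .
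\]
Comparing volumes in $\wedge^2\bar\Lambda\subset\Lambda'$ gives $(r-1)b_1-b_2\le(r-1)a_1-a_2$. Hence
\[
E\le(2r-2-e)a_1+\sum_j\mu_j(r-1-\mu_j)\le\Big(2r-2-e+\frac{(r-1)^2}4\Big)a_1=-\frac{(r-1)(r-7)}4\,a_1 .
\]
As $E$ is an integer and $r\ge8$, we get $E\le-2$ when $a_1\ge1$.

If $a_1=0$, then $M=L_p$. In this case $\Lambda'$ contains $\wedge^2\bar\Lambda$ with index $p^{b_2-(r-1)b_1}$. Using this to count $\Lambda'$ improves $E$ to $-(e-2)(r-1)b_1-b_2$. This is at most $-2$ unless $(b_1,b_2)=(0,1)$, and that case contributes exactly $(p^e-1)/(p-1)$ lattices. So $\cg_p\sim p^{e-1}$, and $\cg_{p^k}=O(p^{ek-2})$ for $k\ge2$. Hence $(\alpha,\beta)=(e,1)$.

Proper Lie sublattices of $L_p$ have $a_1\ge1$. So $\Gamma$ has $O(p^{ek-2})$ subgroups of index $p^k$, for each $k\ge1$. Use this for $k\le k_0$, and (\ref{eq:tail}) for $k>k_0$. It follows that the Euler product of the subgroup zeta function of $\Gamma$ converges at some real point less than $e$.
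\end{proof}

The last construction is in the spirit of du Sautoy's elliptic curve example \cite{dS}, and it uses Veronese embeddings as in \cite{Re}.

\begin{proof}[Proof of Proposition \ref{prop:universal}]
After a Veronese embedding, $Y$ is cut out by quadrics in $\mathbb P^{n-1}$, with $n\ge2$. It is then the locus of rank one in a projectivized linear space of symmetric $n\times n$ matrices $S$. Pass to the alternating forms $\left(\begin{smallmatrix}0&S\\-S&0\end{smallmatrix}\right)$ on $\Q^{2n}$, and extend them by zero to $(\Q^{2n})^3$. Let $\Omega$ be the span of these forms and of the three forms
\[
\omega_{ij}(x,y)=x_i\cdot y_j-x_j\cdot y_i,\qquad 1\le i<j\le3 .
\]
A form involving some $\omega_{ij}$ has an invertible $2n\times 2n$ block, so $Y$ is the locus of rank two in $\mathbb P(\Omega)$. For $x\ne0$, the functionals $\omega_{ij}(x,\cdot)$ span a space of dimension at least two. Both facts persist modulo almost all $p$. Let $\g=\Q^{6n}\oplus\Omega^*$, with $[x,y](\omega)=\omega(x,y)$, and put $r=6n$.

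Let $\Lambda$ be a Lie lattice at distance $2$. The distances of $\bar\Lambda$ from $V$ and of $\Lambda'$ from $Z$ sum to at most $2$. Suppose that $p^{-1}x\in\bar\Lambda$ with $x\in V\setminus pV$, and put $p^a=[V:V\cap\bar\Lambda]$. The image of $[p^{-1}x,V\cap\bar\Lambda]$ in $(\Lambda'+Z)/Z$ has order at least $p^{2-a}$. The two distances then sum to at least $(a+1)+(2-a)=3$, a contradiction. So $\bar\Lambda\subset V$.

If $\Lambda'\supset Z$, the Lie condition is automatic, and $p^{\dist(\Lambda)}=[V:\bar\Lambda][\Lambda':Z]\,|\operatorname{im}\phi|^2$. Thus either $\phi=0$, or else $\bar\Lambda=V$, $\Lambda'=Z$ and $\phi$ has image of order $p$. The number of these lattices is a polynomial $f(p)$.

Otherwise $\bar\Lambda\ne V$, since $[V,V]=Z$. Then $\bar\Lambda\subset V$ and $\Lambda'\subset Z$ both have index $p$, and $\Lambda\subset L_p$. The lattice $\Lambda'$ is a point $[\omega]\in\mathbb P(\Omega)(\F_p)$, and $\bar\Lambda$ is a hyperplane of $V/pV$ that is totally isotropic for $\omega$. There are $p+1$ such hyperplanes if $\omega$ has rank two, and none otherwise. Each pair admits $p^r$ choices of $\phi$.
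\end{proof}

\end{document}
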